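\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\bF}{\mathbf F}
\newcommand{\vr}{\varrho}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Fourier inversion on super-hyperbolic space]{A short proof of Fourier inversion on super-hyperbolic space}
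\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A85; Secondary 33C05, 43A90, 58A50}
\keywords{Helgason--Fourier transform, super-hyperbolic space, spherical function, approximate identity}

\begin{abstract}
Alldridge and Palzer proved an inversion formula for the Helgason--Fourier transform on the super-hyperbolic space of dimension $1+p|2q$, with a discrete term when $p<2q$. We give a short proof that treats all $p$ and $q$ at once. The inversion integral is summed against the multipliers $\abs{\Gamma(n+is)/\Gamma(n)}^2$. The resulting kernel is an elementary approximate identity plus a polynomial of bounded degree, and the polynomial converges to the discrete term. No boundary terms, localization or residues are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p\geq1$ and $q\geq0$. Adding $2q$ odd coordinates to the hyperboloid model of real hyperbolic space produces the super-hyperbolic space
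\[
X=G/K=\mathrm{SOUSp}_0(1,1+p\,|\,2q)/\mathrm{SOSp}(1+p\,|\,2q).
\]
Its boundary is the supersphere $B$ of dimension $p|2q$. Write $\pair\cdot\cdot$ for the Lorentz form, $\bc$ for Harish-Chandra's $c$-function, and $\vr=\frac p2-q$. The \emph{Helgason--Fourier transform} and the \emph{wave packet transform} are
\begin{align}
\cF(f)(\lambda,b)&=\int_Xdx\,f(x)\pair xb^{\lambda-\vr},\label{eq:F}\\
\cJ(\varphi)(x)&=\int_\R\frac{ds}{\abs{\bc(is)}^2}\int_Bdb\,\varphi(is,b)\pair xb^{-is-\vr}.\label{eq:J}
\end{align}

For $q=0$, Helgason's theorem \cite[Chapter III, Theorem 1.3]{helgason} says that $\cJ\circ\cF$ is a multiple of the identity. Zirnbauer \cite{zirnbauer}, motivated by the theory of disordered conductors, treated the case $p=q=1$ and found an extra term. The general result is due to Alldridge and Palzer \cite{ap}: for every compactly supported superfunction $f$,
\begin{equation}\label{eq:intro}
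2^{2(1-\vr)}\pi f=
\begin{cases}
\cJ(\cF(f)),&\text{if }\vr\geq0,\\
\cJ(\cF(f))-f*\cJ(1),&\text{if }\vr<0.
\end{cases}
\end{equation}

Their proof, the only one we know of, computes the boundary terms of the Berezin integral in polar coordinates. It then separates three cases: $\vr\geq0$, negative integral $\vr$, and negative half-integral $\vr$. The last is the hardest, because $B$ then has volume zero and averaging over $K$ is unavailable. The proof also uses uniform estimates for derivatives of the Harish-Chandra series, a contour shift, supersymmetric localization, and Mehler--Fock inversion.

\medskip\noindent
We prove Equation \eqref{eq:intro}, with its constant and the existence of both terms on the right, without these tools (Theorem~\ref{th:main}). Let $z=\sinh^2(t/2)$, where $t$ is the distance from the origin, and let $m_n(is)=\abs{\Gamma(n+is)/\Gamma(n)}^2$. The proof rests on the identity
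\begin{equation}\label{eq:intro-key}
\cJ(m_n)=2^{2(1-\vr)}\pi\,\delta_n+P_n(z),
\end{equation}
where $\delta_n$ is an explicit multiple of $(1+z)^{-n-\vr}$ and $P_n$ is a polynomial of degree less than $-\vr$. For $\vr\geq0$, where $P_n=0$, this is a short computation. Differentiation in $z$ raises $\vr$ by one, so the identity for negative $\vr$ follows, with $P_n$ collecting the constants of integration.

Now let $n\to\infty$. Then $m_n\to1$, and a dilation shows that $\delta_n$ tends to the Dirac distribution. Away from the origin, Equation \eqref{eq:intro-key} forces $P_n\to\cJ(1)$. As the degrees are bounded, the coefficients converge, and convolution with $f$ gives Equation \eqref{eq:intro}. All the kernels are smooth, and no polar coordinates are used at the origin.

\medskip\noindent
Several ingredients are known. The relation that raises $\vr$ is the differentiation formula for the hypergeometric function, and it also drives the inductions in \cite{ap}. For positive parameters, $(1+z)^{-n-\vr}$ and $\abs{\Gamma(n+is)}^2$ form a classical pair for the Jacobi transform, see \cite{koornwinder} and \cite[Lemma 4.1]{neretin}. Such pairs are familiar from the theory of Berezin kernels \cite{vdh}, whose use as approximate identities goes back to Berezin \cite{berezin}. Zhang \cite{zhang} computes their spherical transforms by a recursion in the exponent followed by a limit. The reduction to the origin by a product formula is Helgason's, and the super version of that formula is \cite[Proposition 3.19]{ap-sph}. Our treatment of supersphere integrals is in the spirit of \cite{cds}.

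What we add is the observation that this summation method survives for $\vr<0$, up to a polynomial that accounts for the whole discrete term. We take no lemma from \cite{ap}. The only harmonic analysis we assume is Plancherel's theorem on the real line.

Section~\ref{sec:prelim} lists the conventions and the classical formulas that we use. Section~\ref{sec:spherical} computes the spherical superfunctions. Equation \eqref{eq:intro-key} is proved in Section~\ref{sec:wave}, and the theorem in Section~\ref{sec:inversion}.

\section{Preliminaries and notation}\label{sec:prelim}

Supermanifolds are \emph{cs} manifolds, and $y\in_TY$ means that $y$ is a morphism $T\to Y$; see \cite[Section 2]{ap-sph} for the foundations. The Berezin integral of a compactly supported density is independent of coordinates, also in the presence of parameters, and obeys Fubini's theorem.

The space $\Gamma(\cO_Y)$ of superfunctions carries the $C^\infty$ topology of the coefficients in local coordinates, and $\Gamma_c(\cO_Y)$ is the subspace of those with compact support. A family in $\Gamma(\cO_Y)$ indexed by $s\in\R$ has \emph{polynomial growth}, or is \emph{rapidly decreasing}, if this holds for each continuous seminorm.

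Let $E=\A^{1+p|2q}$, with coordinates $y=(u,\xi)$ and quadratic form
\[
\norm y^2=y\cdot y=\abs u^2+2\sum\nolimits_{j=1}^q\xi^{2j-1}\xi^{2j}.
\]
The standard density $\abs{D(y)}$ integrates the coefficient of $\xi^1\dotsm\xi^{2q}$ over $\R^{1+p}$. We rescale it by the constant used in \cite{ap}, setting
\[
dy=(-1)^q\,2^{-\frac12}(2\pi)^{-\frac{p+1}2}\abs{D(y)}.
\]
Taylor expansion in $\norm y^2-\abs u^2$ gives, for smooth $g$ and $\chi$,
\begin{equation}\label{eq:cartesian}
\int_Edy\,g(u)\chi(\norm y^2)=(-1)^q\,2^{-\vr-1}\pi^{-\frac{p+1}2}\int_{\R^{1+p}}du\,g(u)\chi^{(q)}(\abs u^2),
\end{equation}
whenever the right side converges absolutely. In particular, $\int_Edy\,e^{-\norm y^2}=2^{-\vr-1}$. Dilation of $E$ by $r>0$ has Berezinian $r^{2\vr+1}$.

Let $\bF(\alpha,\beta;\gamma;\cdot)={}_2F_1(\alpha,\beta;\gamma;\cdot)/\Gamma(\gamma)$, which is entire in its parameters, and put
\[
R_\mu(\lambda,z)=\bF\bigl(\mu+\lambda,\mu-\lambda;\mu+\tfrac12;-z\bigr),\qquad z\geq0.
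\]
For $z=\sinh^2(t/2)$ and $t>0$, this is $(\frac12\sinh t)^{1/2-\mu}P^{1/2-\mu}_{\lambda-1/2}(\cosh t)$. Two standard expressions for the Legendre function \cite[\S3.2]{emot} then read
\begin{align}
R_\mu(\lambda,z)&=(\cosh t)^{\lambda-\mu}\,\bF\bigl(\tfrac{\mu-\lambda}2,\tfrac{\mu-\lambda+1}2;\mu+\tfrac12;\tanh^2t\bigr),\label{eq:quadratic}\\
R_\mu(\lambda,z)&=\frac{2^{2\mu-1}}{\sqrt\pi}\sum_\pm\frac{\Gamma(\pm\lambda)}{\Gamma(\mu\pm\lambda)}\,e^{(\pm\lambda-\mu)t}\,{}_2F_1\bigl(\mu,\mu\mp\lambda;1\mp\lambda;e^{-2t}\bigr),\label{eq:connection}
\end{align}
the second for $\lambda\notin\mathbb Z$. They hold for every $\mu$, all terms being entire in $\mu$.

Finally, for fixed real $\mu$, Stirling's formula \cite[\S1.18]{emot} shows that $\Gamma(\mu+is)$ decays exponentially as $s\to\pm\infty$, and that
\begin{equation}\label{eq:stirling}
\Gamma(w+\mu)/\Gamma(w)=w^\mu\bigl(1+O(\abs w^{-1})\bigr)\qquad(w\to\infty,\ \operatorname{Re}w\geq0).
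\end{equation}

\section{A closed formula for spherical superfunctions}\label{sec:spherical}

\subsection{Basic setup}

Write points of $\A^1\times E$ as $x=(x_0,\bx)$, and let $\pair x{x'}=x_0x_0'-\bx\cdot\bx'$. The supergroup $G$ acts linearly, with Berezinian $1$, and preserves this form. Within $x_0>0$, consider the hyperboloid $X$ and the cone $\Xi$, given by $\pair xx=1$ and $\pair xx=0$. The stabilizer of $o=(1,0)$ is $K$, and $X=G/K$.

In the coordinates $(Q,\bx)$, where $Q=\pair xx$, we have $2\,dx_0\,d\bx=dQ\,d\bx/x_0$. Hence $d\bx/x_0$ is a $G$-invariant density on both $X$ and $\Xi$. We denote it by $dx$ and $d\zeta$, respectively.

Let $B=K/M$ be the supersphere $\norm b^2=1$ in $E$, where $M$ is the stabilizer of the first basis vector $e_1$. Its $K$-invariant density $db$ is determined by
\begin{equation}\label{eq:polar}
dy=r^{2\vr}\,dr\,db,\qquad y=rb,
\end{equation}
on $E\setminus\{0\}\cong(0,\infty)\times B$. We apply this only to integrands of compact support in $E\setminus\{0\}$. We identify $b$ with the point $(1,b)$ of $\Xi$, so that $d\zeta=r^{2\vr-1}dr\,db$ for $\zeta=r(1,b)$.

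Let $A=\{a_t\}$ be the group of boosts with $a_to=(\cosh t,\sinh t\,e_1)$. The vector $\omega=(1,e_1)$ satisfies $a_t\omega=e^t\omega$ and is fixed by the factor $N$ of the Iwasawa decomposition $G=KAN$. For the Iwasawa projection $H$, it follows that
\[
e^{H(g^{-1}k)}=\pair o{g^{-1}k\omega}=\pair{go}{k\omega}.
\]
Thus \eqref{eq:F} and \eqref{eq:J} are the transforms of \cite{ap}; the normalizations are compared in Remark~\ref{rem:norm}. The underlying function of $\pair xb$ is positive, so $\pair xb^{\pm is-\vr}$ has polynomial growth in $\Gamma(\cO_{X\times B})$.

The morphism $(k,t)\mapsto ka_to$, $t>0$, is a surjective submersion onto the dense open subspace $X\setminus\{o\}$. Therefore a $K$-invariant superfunction on $X$ is determined by its values at the points $a_to$, $t>0$. An example is
\[
z=\tfrac12(\pair xo-1),\qquad z(a_to)=\sinh^2(t/2).
\]
Since $z(g^{-1}o)=z(go)$, the convolution of $f\in\Gamma_c(\cO_X)$ with a smooth function $U$ of $z$ is
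\begin{equation}\label{eq:conv}
(f*U(z))(ho)=\int_Xdx\,f(hx)\,U(z(x)),\qquad h\in_TG.
\end{equation}

\subsection{The spherical superfunctions and the $c$-function}

The \emph{spherical superfunctions} are the $K$-invariant superfunctions
\[
\phi_\lambda(x)=\int_Bdb\,\pair xb^{\lambda-\vr}.
\]
The \emph{$c$-function} is the meromorphic continuation of $\lim_{t\to\infty}e^{(\vr-\lambda)t}\phi_\lambda(a_to)$ from $\operatorname{Re}\lambda>0$, $\lambda\notin\mathbb Z$.

\begin{proposition}\label{prop:spherical}
We have
\begin{equation}\label{eq:spherical}
\phi_\lambda=\phi_{-\lambda}=2^{-\vr}R_\vr(\lambda,z),\qquad\bc(\lambda)=\frac{2^{\vr-1}\Gamma(\lambda)}{\sqrt\pi\,\Gamma(\lambda+\vr)}.
\end{equation}
\end{proposition}

For the \emph{proof}, we compute the moments of the coordinate $b^1=u^1|_B$.

\begin{lemma}\label{lem:moments}
The moments $\beta_j=\int_Bdb\,(b^1)^j$ vanish for odd $j$, and
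\[
\beta_{2\ell}=\frac{2^{-\vr}(\frac12)_\ell}{\Gamma(\vr+\ell+\frac12)}.
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(0,\infty)$. By Equation \eqref{eq:polar},
\[
\int_Edy\,(u^1)^j\chi(\norm y^2)=\frac{\beta_j}2\int_0^\infty d\sigma\,\sigma^{\vr+\frac{j-1}2}\chi(\sigma).
\]
By Equation \eqref{eq:cartesian}, the left side vanishes for odd $j$. For $j=2\ell$, the same equation and ordinary polar coordinates in $\R^{1+p}$ show that it equals
\[
(-1)^q\,2^{-\vr-1}(\tfrac12)_\ell\int_0^\infty d\sigma\,\frac{\sigma^{\ell+\frac{p-1}2}\chi^{(q)}(\sigma)}{\Gamma(\ell+\frac{p+1}2)}
=2^{-\vr-1}(\tfrac12)_\ell\int_0^\infty d\sigma\,\frac{\sigma^{\vr+\ell-\frac12}\chi(\sigma)}{\Gamma(\vr+\ell+\frac12)}.
\]
Here we integrated by parts $q$ times, using that $\sigma^\alpha/\Gamma(\alpha+1)$ has derivative $\sigma^{\alpha-1}/\Gamma(\alpha)$ on $(0,\infty)$ for every $\alpha$. As $\chi$ is arbitrary, the lemma follows.
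\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spherical}]
We have $\pair{a_to}b=\cosh t\,(1-b^1\tanh t)$. The binomial series in $b^1\tanh t$ converges in $\Gamma(\cO_B)$, because the values of $b^1$ lie in $[-1,1]$. Hence
\[
\phi_\lambda(a_to)=(\cosh t)^{\lambda-\vr}\sum_{\ell=0}^\infty\frac{(\vr-\lambda)_{2\ell}}{(2\ell)!}\,\beta_{2\ell}\tanh^{2\ell}t.
\]
Insert Lemma~\ref{lem:moments} and the identities $(\alpha)_{2\ell}=4^\ell(\frac\alpha2)_\ell(\frac{\alpha+1}2)_\ell$ and $(2\ell)!=4^\ell\,\ell!\,(\frac12)_\ell$. The result is $2^{-\vr}$ times the right side of Equation \eqref{eq:quadratic} for $\mu=\vr$. This gives $\phi_\lambda$, and $\bc(\lambda)$ is read off from Equation \eqref{eq:connection}.
\end{proof}

\begin{remark}\label{rem:norm}
Rescaling $db$ rescales $\bc$ by the same factor, and \eqref{eq:spherical} is the $c$-function of \cite{ap}. So $db$ is the density $\abs{D\dot k}$ of that paper, even when $B$ has volume zero. The density $\abs{D\dot g}$ is defined there in the ball coordinates $\bx/x_0$. It is invariant and agrees with $dx$ at $o$, so it equals $dx$.
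\end{remark}

\subsection{The product formula}

\begin{proposition}\label{prop:product}
For $x\in_TX$ and $h\in_TG$, we have
\[
\int_Bdb\,\pair{hx}b^{\lambda-\vr}\pair{ho}b^{-\lambda-\vr}=\phi_\lambda(x).
\]
\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\chi(r)\,dr/r=1$. Then $\int_0^\infty\chi(rv)\,dr/r=1$ for all $v>0$, and hence for $v=\pair{ho}b$. Since $d\zeta=r^{2\vr-1}dr\,db$, the left side equals
\[
\int_\Xi d\zeta\,\pair{hx}\zeta^{\lambda-\vr}\pair{ho}\zeta^{-\lambda-\vr}\chi(\pair{ho}\zeta).
\]
Locally over $T$, the integrand has compact support in $\Xi$. By the invariance of $d\zeta$, we may replace $h$ by $1$. In that case the claim is the definition of $\phi_\lambda$, because $\pair ob=1$.
\end{proof}

\section{The wave packet transform of a family of multipliers}\label{sec:wave}

For $\mu,s\in\R$ and $z\geq0$, define
\[
\psi_\mu(s,z)=\Bigl|\frac{\Gamma(\mu+is)}{\Gamma(is)}\Bigr|^2R_\mu(is,z),
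\]
extended to $s=0$ by continuity. This function is real and even in $s$. If $m$ does not depend on $b$, then Proposition~\ref{prop:spherical} turns Equation \eqref{eq:J} into
\begin{equation}\label{eq:Jradial}
\cJ(m)=\int_\R\frac{ds}{\abs{\bc(is)}^2}\,m(is)\phi_{is}=2^{2-3\vr}\pi\int_\R ds\,m(is)\psi_\vr(s,z).
\end{equation}

\subsection{The summation kernel}

For integers $n>\max(0,-\vr)$, put
\begin{align}
m_n(is)&=\frac{\abs{\Gamma(n+is)}^2}{\Gamma(n)^2}=\prod_{j\geq n}\Bigl(1+\frac{s^2}{j^2}\Bigr)^{-1},\label{eq:mn}\\
\delta_n&=2^{-\vr}\gamma_n(1+z)^{-n-\vr},\qquad\gamma_n=\frac{\Gamma(n+\frac12)\Gamma(n+\vr)}{\Gamma(n)^2}.\label{eq:deltan}
\end{align}
The product shows that $m_n$ is positive, decreases in $\abs s$, and increases to $1$ as $n\to\infty$. Since $m_n$ decays exponentially, the integral $\cJ(m_n)$ converges in $\Gamma(\cO_X)$. By Equation \eqref{eq:stirling}, $\gamma_n\sim n^{\vr+1/2}$.

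\begin{proposition}\label{prop:kernel}
There is a polynomial $P_n$ of degree less than $-\vr$, equal to zero if $\vr\geq0$, such that
\begin{equation}\label{eq:kernel}
\cJ(m_n)=2^{2(1-\vr)}\pi\,\delta_n+P_n(z).
\end{equation}
\end{proposition}

The \emph{proof} uses two lemmas on ordinary functions.

\begin{lemma}\label{lem:psi}
With $L_\mu=z(1+z)\partial_z^2+(\mu+\frac12)(1+2z)\partial_z$, we have
\begin{equation}\label{eq:psi}
\partial_z\psi_\mu=-\psi_{\mu+1},\qquad L_\mu\psi_\mu=-(\mu^2+s^2)\psi_\mu.
\end{equation}
If $\mu>0$, then $\abs{\psi_\mu(s,z)}\leq\psi_\mu(s,0)$. For every $\mu$, the function $\psi_\mu$ grows at most polynomially in $s$, locally uniformly in $z\geq0$.
\end{lemma}

\begin{proof}
The first identity follows from $\partial_zR_\mu(is,z)=-(\mu^2+s^2)R_{\mu+1}(is,z)$, which is termwise differentiation of the series. The second is the hypergeometric equation. It implies
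\[
\partial_z\bigl[(\mu^2+s^2)\psi_\mu^2+z(1+z)(\partial_z\psi_\mu)^2\bigr]=-2\mu(1+2z)(\partial_z\psi_\mu)^2.
\]
For $\mu>0$, the bracket is therefore largest at $z=0$, which gives the inequality. Each $\psi_\mu(s,0)$ grows at most polynomially, by Equation \eqref{eq:stirling}. This proves the last claim for $\mu>0$. The claim passes from $\mu+1$ to $\mu$ on integrating the first identity from $0$ to $z$.
\end{proof}

For integers $n\geq1$ and any $\mu$, and also for $n=0$ and $\mu>0$, let
\[
I_{\mu,n}(z)=\int_\R ds\,\abs{\Gamma(n+is)}^2\psi_\mu(s,z).
\]
Lemma~\ref{lem:psi} allows us to differentiate under the integral sign. (For $n=0$, the integrand is dominated by $\abs{\Gamma(\mu+is)}^2/\Gamma(\mu+\frac12)$.) Since $\abs{\Gamma(n+1+is)}^2=(n^2+s^2)\abs{\Gamma(n+is)}^2$, Equation \eqref{eq:psi} gives
\begin{equation}\label{eq:recursions}
I_{\mu+1,n}=-\partial_zI_{\mu,n},\qquad I_{\mu,n+1}=(n^2-\mu^2-L_\mu)I_{\mu,n}.
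\end{equation}

\begin{lemma}\label{lem:integral}
If $\mu\geq0$ and $n+\mu>0$, then for all $z\geq0$,
\begin{equation}\label{eq:integral}
I_{\mu,n}(z)=\Gamma(n+\tfrac12)\Gamma(n+\mu)(1+z)^{-n-\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu>0$. Since $\Gamma(\mu+is)=\int_\R d\tau\,e^{\mu\tau-e^\tau}e^{is\tau}$, Plancherel's theorem and the duplication formula give
\begin{equation}\label{eq:plancherel}
\int_\R ds\,\abs{\Gamma(\mu+is)}^2=2\pi\,2^{-2\mu}\Gamma(2\mu)=\sqrt\pi\,\Gamma(\mu)\Gamma(\mu+\tfrac12).
\end{equation}
That is, $I_{\mu,0}(0)=\sqrt\pi\,\Gamma(\mu)$. So $(-\partial_z)^jI_{\mu,0}=I_{\mu+j,0}$ has the value $\sqrt\pi\,\Gamma(\mu+j)$ at $0$, and by Lemma~\ref{lem:psi}, this number bounds its modulus on $[0,\infty)$. By Taylor's theorem, $I_{\mu,0}$ is real analytic on $[0,\infty)$. Its Taylor series at $0$ is that of $\sqrt\pi\,\Gamma(\mu)(1+z)^{-\mu}$, which settles the case $n=0$.

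The step from $n$ to $n+1$ follows from Equation \eqref{eq:recursions} and the elementary identity
\[
(n^2-\mu^2-L_\mu)(1+z)^{-n-\mu}=(n+\tfrac12)(n+\mu)(1+z)^{-n-\mu-1}.
\]

Finally, let $\mu=0$ and $n\geq1$. The two sides of \eqref{eq:integral} have the same derivative, by the case $\mu=1$. They agree at $z=0$, by Equation \eqref{eq:plancherel} and $\psi_0(s,0)=\pi^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $\ell\geq0$ be the least integer with $\vr+\ell\geq0$. Applying $-\partial_z$ to either side of Equation \eqref{eq:integral} replaces $\mu$ by $\mu+1$. By Lemma~\ref{lem:integral} for $\mu=\vr+\ell$, the $\ell$th derivative of
\[
I_{\vr,n}(z)-\Gamma(n+\tfrac12)\Gamma(n+\vr)(1+z)^{-n-\vr}
\]
therefore vanishes. So this difference is zero if $\vr\geq0$, and otherwise a polynomial of degree at most $\ell-1<-\vr$. Multiply it by $2^{2-3\vr}\pi/\Gamma(n)^2$ and use Equation \eqref{eq:Jradial}. This gives Equation \eqref{eq:kernel} at the points $a_to$, and hence on $X$, by $K$-invariance.
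\end{proof}

\subsection{The wave packet of the constant function}

\begin{proposition}\label{prop:const}
Let $\vr<0$. The polynomials $P_n$ converge coefficientwise to a polynomial $P$. For $t\neq0$, the integral $\cJ(1)(a_to)$ converges as an improper integral, and its value is $P(\sinh^2(t/2))$.
\end{proposition}

As in \cite{ap}, the symbol $\cJ(1)$ then denotes the smooth $K$-invariant extension of these values. Thus $\cJ(1)=P(z)$.

\begin{proof}
Fix $t>0$, and let $z=\sinh^2(t/2)$. For $s>0$ and $\varepsilon=(1-\vr)/s$, the quotient
\[
\frac{(\vr-is)_\ell}{(1-is)_\ell}=\prod_{j=1}^\ell\Bigl(1+\frac{\vr-1}{j-is}\Bigr)
\]
differs from $1$ by at most $(1+\varepsilon)^\ell-1$, which is at most $\varepsilon\ell e^{\ell t}$ once $\varepsilon\leq t$. Summing the series, we get
\[
{}_2F_1(\vr,\vr-is;1-is;e^{-2t})=(1-e^{-2t})^{-\vr}+O(s^{-1})\qquad(s\to\infty).
\]
Equations \eqref{eq:connection} and \eqref{eq:stirling} now yield
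\[
\psi_\vr(s,z)=\frac1{\sqrt\pi}\Bigl(\frac{2s}{\sinh t}\Bigr)^{\vr}\cos\bigl(st-\tfrac{\pi\vr}2\bigr)+O(s^{\vr-1}).
\]
As $\vr<0$, the integral $\int_0^\infty ds\,\psi_\vr(s,z)$ converges by Dirichlet's test. So $\cJ(1)(a_{\pm t}o)$ exists.

Since $0<m_n\leq1$ and $m_n$ decreases for $s\geq0$, the second mean value theorem gives
\[
\Bigl|\int_S^\infty ds\,m_n(is)\psi_\vr(s,z)\Bigr|\leq\sup_{S'\geq S}\Bigl|\int_S^{S'}ds\,\psi_\vr(s,z)\Bigr|.
\]
The right side is independent of $n$ and tends to $0$ as $S\to\infty$. Together with dominated convergence on $[0,S]$, this shows that $\cJ(m_n)(a_to)\to\cJ(1)(a_to)$.

On the other hand, $\delta_n(a_to)\to0$, since $\gamma_n\sim n^{\vr+1/2}$ and $z>0$. By Proposition~\ref{prop:kernel}, $P_n(z)\to\cJ(1)(a_to)$ for every $z>0$. Polynomials of bounded degree that converge at infinitely many points converge coefficientwise, by Lagrange interpolation.
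\end{proof}

The next corollary is not needed for the inversion formula.

\begin{corollary}\label{cor:explicit}
If $\vr=-\ell-\frac12$ for an integer $\ell\geq0$, then
\[
\cJ(1)=-2^{2-3\vr}\pi\,\frac{(-z)^\ell}{\ell!}.
\]
If $\vr=-\ell$ for an integer $\ell\geq1$, then
\[
\cJ(1)=2^{2-3\vr}\pi\sum_{j=0}^{\ell-1}\frac{(-z)^j}{j!\,\Gamma(\vr+j+\frac12)}\int_\R\frac{ds}{\prod_{r=1}^{\ell-j}(r^2+s^2)}.
\]
\end{corollary}

\begin{proof}
Let $\mu=\vr+j<0$. Differentiating Equation \eqref{eq:kernel} $j$ times at $z=0$ gives
\[
\frac{(-1)^jP_n^{(j)}(0)}{2^{2-3\vr}\pi}=\int_\R ds\,m_n(is)\psi_\mu(s,0)-\frac{\Gamma(n+\frac12)\Gamma(n+\mu)}{\Gamma(n)^2}.
\]
The last quotient tends to $1$ if $\mu=-\frac12$, and to $0$ if $\mu<-\frac12$. For half-integral $\mu$, we have $\psi_\mu(s,0)=0$. For integral $\mu$, the function $\psi_\mu(s,0)=\Gamma(\mu+\frac12)^{-1}\prod_{r=1}^{-\mu}(r^2+s^2)^{-1}$ is integrable. Now let $n\to\infty$.
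\end{proof}

\section{Inversion of the Helgason--Fourier transform}\label{sec:inversion}

\begin{theorem}[Fourier inversion formula of Alldridge and Palzer]\label{th:main}
Let $f\in\Gamma_c(\cO_X)$. Then the integral $\cJ(\cF(f))$ converges absolutely in $\Gamma(\cO_X)$, and the following holds.
\begin{enumerate}
\item If $\vr\geq0$, then $2^{2(1-\vr)}\pi f=\cJ(\cF(f))$.
\item If $\vr<0$, then $2^{2(1-\vr)}\pi f=\cJ(\cF(f))-f*\cJ(1)$.
\end{enumerate}
\end{theorem}

Two lemmas justify the passage to the limit in the \emph{proof}.

\begin{lemma}\label{lem:decay}
For $f\in\Gamma_c(\cO_X)$, the family $\cF(f)(is,\cdot)$ is rapidly decreasing in $\Gamma(\cO_B)$.
\end{lemma}

\begin{proof}
Let $k$ be the generic point of $K$. By the invariance of $dx$ and $a_t\omega=e^t\omega$,
\[
e^{(\lambda-\vr)t}\cF(f)(\lambda,k\omega)=\int_Xdx\,f(ka_tx)\pair x\omega^{\lambda-\vr}.
\]
Differentiating $j$ times at $t=0$, we obtain
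\[
(is-\vr)^j\cF(f)(is,k\omega)=\int_Xdx\,f_j(k,x)\pair x\omega^{is-\vr},
\]
where $f_j\in\Gamma_c(\cO_{K\times X})$ does not depend on $s$. The coefficients of $\pair x\omega^{is-\vr}$ in the odd coordinates are $O((1+\abs s)^q)$ on compact sets, and derivatives in $k$ fall only on $f_j$. Since $K\to B$ has local sections, every seminorm of $\cF(f)(is,\cdot)$ is $O(\abs s^{q-j})$ as $\abs s\to\infty$, for every $j$.
\end{proof}

\begin{lemma}\label{lem:dirac}
For $f\in\Gamma_c(\cO_X)$, we have $\int_Xdx\,f\delta_n\to f(o)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The morphism $y\mapsto\bigl(1+2\norm y^2,\,2y\sqrt{1+\norm y^2}\bigr)$ is an isomorphism $E\to X$, with inverse $y=\bx/\sqrt{2+2x_0}$. In these coordinates, $z=\norm y^2$ and $dx\,f=dy\,g$, where $g\in\Gamma_c(\cO_E)$. Since $\partial\bx/\partial y$ is twice the identity at the origin, $g(0)=2^{2\vr+1}f(o)$. A dilation gives
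\[
\int_Xdx\,f\delta_n=2^{-\vr}\frac{\gamma_n}{n^{\vr+1/2}}\int_Edy\,g\Bigl(\frac y{\sqrt n}\Bigr)\Bigl(1+\frac{\norm y^2}n\Bigr)^{-n-\vr}.
\]

Expand both factors of the integrand in $\xi$. The coefficients of the first are uniformly bounded and converge pointwise to those of the constant $g(0)$. The second factor is
\[
\sum_{j=0}^q\binom{-n-\vr}jn^{-j}\Bigl(1+\frac{\abs u^2}n\Bigr)^{-n-\vr-j}\bigl(\norm y^2-\abs u^2\bigr)^j.
\]
Its coefficients converge pointwise to those of $e^{-\norm y^2}$. For $n\geq2\abs\vr$, they are bounded by a fixed multiple of $(1+\abs u^2/n)^{-n/2}$, which decreases in $n$ and is integrable on $\R^{1+p}$ for $n\geq p+2$. By dominated convergence and Equation \eqref{eq:cartesian}, the limit is
\[
2^{-\vr}g(0)\int_Edy\,e^{-\norm y^2}=2^{-\vr}\cdot2^{2\vr+1}f(o)\cdot2^{-\vr-1}=f(o).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Both $\abs{\bc(is)}^{-2}$ and $\pair xb^{-is-\vr}$ have polynomial growth. So Lemma~\ref{lem:decay} shows that $\cJ(\cF(f))$ converges absolutely in $\Gamma(\cO_X)$. By dominated convergence, it is the limit of $\cJ(m_n\cF(f))$.

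Let $h\in_TG$, where $T=\A^{0|\ell}$ and $\ell$ is arbitrary. The points $ho$ of this kind separate the superfunctions on $X$, so it suffices to prove the formula at $ho$. By invariance,
\[
\cF(f)(\lambda,b)=\int_Xdx\,f(hx)\pair{hx}b^{\lambda-\vr}.
\]
Insert this into $\cJ(m_n\cF(f))(ho)$. The integrand has compact support in $X\times B$ and decays exponentially in $s$, so the order of integration is immaterial. Integrating over $B$ by Proposition~\ref{prop:product}, and then over $s$ by Equation \eqref{eq:Jradial} and Proposition~\ref{prop:kernel}, we find
\[
\begin{split}
\cJ(m_n\cF(f))(ho)&=\int_Xdx\,f(hx)\,\cJ(m_n)(x)\\
&=2^{2(1-\vr)}\pi\int_Xdx\,f(hx)\,\delta_n(x)+(f*P_n(z))(ho).
\end{split}
\]

The function $x\mapsto f(hx)$ lies in $\Gamma(\cO_T)\otimes\Gamma_c(\cO_X)$, and $\Gamma(\cO_T)$ is finite-dimensional. By Lemma~\ref{lem:dirac}, the first term therefore tends to $2^{2(1-\vr)}\pi f(ho)$. The second term is zero if $\vr\geq0$. If $\vr<0$, it tends to $(f*\cJ(1))(ho)$, by Proposition~\ref{prop:const}.
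\end{proof}

\begin{remark}
For $\vr=-\frac12$, Corollary~\ref{cor:explicit} gives $\cJ(1)=-2^{7/2}\pi$, and the theorem reads
\[
8\pi f=\cJ(\cF(f))+2^{7/2}\pi\int_Xdx\,f(x).
\]
For $p=q=1$, the last summand is the extra term found by Zirnbauer \cite{zirnbauer}.
\end{remark}

\end{document}
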